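\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ab}{Ab}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\begin{document}

\title[Bockstein theorem and the lower central series]
{Bockstein theorem and the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the following theorem of Cencelj, Dydak, Mitra
and Vavpeti\v c, in which $\sigma(G)$ denotes the Bockstein basis of $G$.

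\begin{Thm}
For a Bockstein space $X$ and a nilpotent group $G$, one has
$\dim_G X\le 1$ if and only if $\dim_H X\le 1$ for every $H\in\sigma(G)$.
\end{Thm}

It is reduced to the Abelian case by a result that needs no Bockstein
hypothesis.

\begin{Thm}
For a metrizable space $X$ and a nilpotent group $G$, one has
$\dim_G X\le 1$ if and only if $\dim_A X\le 1$ for every factor $A$ of
the lower central series of $G$.
\end{Thm}
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $X$ is a metrizable space. Following Kuratowski, we write
$X\tau L$ if all maps from closed subsets of $X$ to $L$ extend over $X$.
For an Abelian group $A$ and $n\ge 1$, the inequality $\dim_A X\le n$
means that $\check H^{n+1}(X,Y;A)=0$ for every closed $Y\subset X$. It is
equivalent to $X\tau K(A,n)$ and it implies $\dim_A X\le n+1$. For an
arbitrary group $G$, the inequality $\dim_G X\le 1$ means $X\tau K(G,1)$.

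By the First Bockstein Theorem (see \cite{K}), for compact $X$ and Abelian
$A$ the number $\dim_A X$ is the supremum of $\dim_H X$ over the groups $H$
in the Bockstein basis $\sigma(A)$. Cencelj, Dydak, Mitra and Vavpeti\v c
\cite{CDMV2} named the metrizable spaces with this property {\it Bockstein
spaces}. They defined $\sigma(G)$ for nilpotent $G$ and proved that, on a
Bockstein space, it decides whether $\dim_G X\le 1$. Our purpose is to
give a simpler proof of that result (Theorem \ref{Main} below).

Earlier work compares $G$ with its abelianization $\Ab(G)$. The conditions
$\dim_G X\le 1$ and $\dim_{\Ab(G)}X\le 1$ were shown to be equivalent by
Cencelj and Dranishnikov \cite{CD} for compacta and certain nilpotent
groups, and by Mitra \cite{M} for $2$-dimensional spaces and all nilpotent
groups. They are not equivalent in general (see \cite[Section 1]{CDMV1}).
The proof in \cite{CDMV2} uses localization of nilpotent groups and
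homological descriptions of $\sigma(G)$ to analyze
$\sigma(G)\setminus\sigma(\Ab(G))$. It then handles that difference by
separate arguments for torsion and non-torsion $G$, the latter based on
$H_2(G)$ and the Bockstein inequalities.

We compare $G$ with all of its lower central factors $A_n$ instead. The
theorem then splits into two independent statements:
\begin{enumerate}
\item $\dim_G X\le 1$ if and only if $\dim_{A_n}X\le 1$ for all $n$
(Theorem \ref{Graded}).
\item $\sigma(G)=\bigcup_n\sigma(A_n)$ (Theorem \ref{Sigma}).
\end{enumerate}
The second is a form of \cite[Theorem 3.14]{CDMV2}, and we check it directly
from the definition. The main step is the first. An upper bound for
cohomological dimension need not pass to subgroups or to quotients of the
coefficient group, but it does pass to a group that is both a subgroup and
a quotient (Lemma \ref{Image}). Two applications of this observation give
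$\dim_{A_n}X\le 1$. The idea of bringing in $H_2(G)$ comes from
\cite{CDMV1,CDMV2}, but no result of those papers is used in the proof of
Theorem \ref{Main}.

We need four standard facts about a metrizable space $X$. Here $n\ge 1$, and
homology is integral unless coefficients are shown.
\begin{itemize}
\item[(E1)] The Abelian groups $A$ with $\dim_A X\le n$ form a class closed
under direct summands and Abelian extensions. If $J\subset A$,
$\dim_A X\le n$ and $\dim_J X\le n+1$, then $\dim_{A/J}X\le n$. This is
read off from the coefficient exact sequence of \v Cech cohomology.
\item[(E2)] That class is closed under direct limits
\cite[Theorem A]{Dy1}.
\item[(E3)] If a map $E\to B$ of connected CW complexes has homotopy fiber
equivalent to a CW complex $F$, then $X\tau F$ and $X\tau B$ imply
$X\tau E$ (see \cite[Theorem 1.9]{DD}).
\item[(E4)] If $L$ is a connected CW complex and $X\tau L$, then
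$\dim_{H_n(L)}X\le n$ (\cite{Dr} for compacta, \cite[Theorem 3.4]{Dy2} in
general).
\end{itemize}

We close this section with two lemmas on Abelian coefficients. The exact
sequence behind the first is borrowed from the theory of hereditary
algebras (compare Happel and Ringel \cite[Lemma 4.1]{HR}).

\begin{Lem}\label{Image}
Let $B$ and $D$ be Abelian groups with $\dim_B X\le n$ and $\dim_D X\le n$.
If $J$ is a quotient of $B$ and a subgroup of $D$, then $\dim_J X\le n$.
\end{Lem}

\begin{proof}
Write $J=B/N$. Since $\Ext^2$ vanishes for Abelian groups, the restriction
$\Ext(D,N)\to\Ext(J,N)$ is onto. Hence there is an epimorphism
$g\colon E\to D$ of Abelian groups with $g^{-1}(J)\cong B$. The map
$(e,j)\mapsto g(e)-j$ gives an exact sequence
$$0\to B\to E\oplus J\to D\to 0.$$
So $J$ is a direct summand of an extension of $D$ by $B$, and (E1) applies.
\end{proof}

For a prime $p$, a group is {\it $p$-divisible} ({\it uniquely
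$p$-divisible}) if its $p$-th power map is surjective (bijective). The next
lemma is known (compare \cite{Dy1}). For Bockstein spaces it is immediate
from their definition, so its proof and (E2) serve only to cover arbitrary
metrizable spaces.

\begin{Lem}\label{Abelian}
The Abelian groups $A$ with $\dim_A X\le 1$ form a class closed under
arbitrary direct sums. If it contains a non-torsion group, then it contains
$\Q$. If it contains a group that is not uniquely $p$-divisible, then it
contains $\Z/p^\infty$.
\end{Lem}

\begin{proof}
We use (E1) and (E2). A direct sum is a direct limit of finite sums. Let $A$
be in the class. If $A$ is not torsion, then $\Q$ is a summand of
$A\otimes\Q$, which is a direct limit of copies of $A$. If $pA=A$ and $A$
has an element of order $p$, then $\Z/p^\infty$ is a subgroup of $A$, hence
a summand. If $pA\ne A$, then the class contains $pA$ by Lemma \ref{Image}.
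So it contains $A/pA$, its summand $\Z/p$, all $\Z/p^k$, and their direct
limit $\Z/p^\infty$.
\end{proof}

\section{Nilpotent groups}

For a group $G$ put $\Gamma_1=G$, $\Gamma_{n+1}=[\Gamma_n,G]$ and
$$A_n=A_n(G)=\Gamma_n/\Gamma_{n+1}.$$
Thus $A_1=\Ab(G)$, and there are central extensions
\begin{equation}\label{Central}
1\to A_n\to G/\Gamma_{n+1}\to G/\Gamma_n\to 1.
\end{equation}
The group $G$ is nilpotent if $\Gamma_{c+1}=1$ for some $c$, and the least
such $c$ is its class. We start with a weak form of Robinson's epimorphism
$A_{n-1}\otimes A_1\to A_n$ (see \cite[Section 5.2]{R}).

\begin{Lem}\label{Quotient}
Each $A_n$ is a quotient of a direct sum of copies of $A_1$. In particular,
if $A_1\otimes C=0$ for an Abelian group $C$, then $A_n\otimes C=0$ for all
$n$.
\end{Lem}

\begin{proof}
Let $n\ge 2$ and $y\in\Gamma_{n-1}$. As $A_n$ is central in
$G/\Gamma_{n+1}$, the map $x\mapsto[y,x]\Gamma_{n+1}$ is a homomorphism
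$G\to A_n$. These homomorphisms factor through $A_1$, and their images
generate $A_n$.
\end{proof}

\begin{Lem}\label{Hull}
If $N$ is nilpotent and $\dim_{A_i(N)}X\le 1$ for all $i$, then $H_2(N)$ is
a subgroup of an Abelian group $D$ with $\dim_D X\le 1$.
\end{Lem}

\begin{proof}
Call a group $k$-acyclic if its reduced homology over the field $k$
vanishes. A torsion Abelian group is $\Q$-acyclic, being a directed union of
finite groups. A uniquely $p$-divisible Abelian group is $\Z/p$-acyclic,
being a directed union of finite sums of copies of $\Z[1/p]$ and finite
cyclic groups of order prime to $p$. If all $A_i(N)$ are $k$-acyclic, then
so is $N$, by the spectral sequences of the extensions \eqref{Central}.

Let $D$ be the divisible hull of $H_2(N)$. It is a direct sum of groups $\Q$
and $\Z/p^\infty$. If $\Q$ occurs, then $H_2(N;\Q)\ne 0$, so some $A_i(N)$
is not torsion. If $\Z/p^\infty$ occurs, then $H_2(N)$ has an element of
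order $p$. Hence $H_3(N;\Z/p)\ne 0$ by universal coefficients, so some
$A_i(N)$ is not uniquely $p$-divisible. Lemma \ref{Abelian} now gives
$\dim_D X\le 1$.
\end{proof}

\begin{Prop}\label{Key}
Let $L$ be a connected CW complex and $G=\pi_1(L)$. If
$\dim_{H_1(L)}X\le 1$ and $\dim_{H_2(L)}X\le 2$, then $\dim_{A_n}X\le 1$
for all $n$.
\end{Prop}

\begin{proof}
We use induction on $n$, starting from $A_1=H_1(L)$. Let $n\ge 2$ and
$N=G/\Gamma_n$. In the five-term exact sequence (see Stallings \cite{S})
$$H_2(G)\to H_2(N)\to\Gamma_n/[\Gamma_n,G]\to H_1(G)\to H_1(N)\to 0$$
the map $H_1(G)\to H_1(N)$ is an isomorphism. Therefore
$$A_n\cong H_2(N)/J,$$
where $J$ is the image of $H_2(G)$. By Hopf's theorem $H_2(L)\to H_2(G)$ is
onto, so $J$ is a quotient of $H_2(L)$.

The lower central factors of $N$ are $A_1,\dots,A_{n-1}$. By the inductive
hypothesis and Lemma \ref{Hull} there is $D\supset H_2(N)$ with
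$\dim_D X\le 1$. Lemma \ref{Image}, applied to
$$H_2(L)\twoheadrightarrow J\hookrightarrow D,$$
gives $\dim_J X\le 2$. Hence $\dim_{D/J}X\le 1$ by (E1). Now Lemma
\ref{Quotient} provides
$$\textstyle\bigoplus A_1\twoheadrightarrow A_n\hookrightarrow D/J,$$
and $\dim_{\bigoplus A_1}X\le 1$ by Lemma \ref{Abelian}. A second
application of Lemma \ref{Image} gives $\dim_{A_n}X\le 1$.
\end{proof}

\begin{Thm}\label{Graded}
For a metrizable space $X$ and a nilpotent group $G$, one has
$\dim_G X\le 1$ if and only if $\dim_{A_n}X\le 1$ for all $n$.
\end{Thm}

\begin{proof}
If $X\tau K(G,1)$, then Proposition \ref{Key} applies to $L=K(G,1)$ by (E4).
Conversely, let $X\tau K(A_n,1)$ for all $n$. Applying (E3) to the
fibrations $K(A_n,1)\to K(G/\Gamma_{n+1},1)\to K(G/\Gamma_n,1)$, we get
$X\tau K(G/\Gamma_n,1)$ for all $n$ by induction. For large $n$ this says
$X\tau K(G,1)$.
\end{proof}

\section{Bockstein basis}

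The elements of finite order in a nilpotent group $G$ form a normal subgroup
$\Tor(G)$ (see \cite[Section 5.2]{R}). The quotient $F(G)=G/\Tor(G)$ is
torsion-free. We write $\Z_{(p)}$ for the integers localized at $p$.

\begin{Def}[{\cite[Definition 3.2]{CDMV2}}]\label{Basis}
The {\it Bockstein basis} $\sigma(G)$ of a nilpotent group $G$ is obtained
from the list of groups $\Q$, $\Z/p$, $\Z/p^\infty$, $\Z_{(p)}$ ($p$ prime)
by deleting
\begin{enumerate}
\item $\Q$, if $G$ is torsion;
\item $\Z/p$, if $G$ is $p$-divisible;
\item $\Z/p^\infty$, if $G$ is uniquely $p$-divisible;
\item $\Z_{(p)}$, if $F(G)$ is uniquely $p$-divisible.
\end{enumerate}
\end{Def}

\begin{Rem}
In \cite{CDMV2} the last two conditions use the term $\bar p$-local. We read
it as local away from $p$, that is, uniquely $p$-divisible. The sentence
introducing the term there interchanges $p$ with the other primes, but our
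reading is the one used in the proofs (for instance that of
\cite[Lemma 3.13]{CDMV2}). It is also the one that agrees with the basis of
an Abelian group in \cite[Definition 3.1]{CDMV2}.
\end{Rem}

\begin{Lem}\label{Roots}
Let $G$ be a nilpotent group.
\begin{itemize}
\item[(a)] If all $A_n$ are torsion (respectively $p$-divisible, uniquely
$p$-divisible), then so is $G$.
\item[(b)] If $G$ has no element of order $p$ and
$A_1\otimes\Z/p^\infty=0$, then all $A_n$ are uniquely $p$-divisible.
\end{itemize}
\end{Lem}

\begin{proof}
We use induction on the class $c$, the case $G=1$ being trivial. The
subgroup $K=\Gamma_c=A_c$ is central, and $G/K$ has lower central factors
$A_1,\dots,A_{c-1}$.

(a) If $K$ and $G/K$ are torsion, so is $G$. The $p$-th power map sends each
coset $gK$ to $g^pK$ by $gk\mapsto g^pk^p$. So if it is surjective
(bijective) on both $K$ and $G/K$, then it is surjective (bijective) on $G$.

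(b) The kernel of $K\to K\otimes\Z[1/p]$ is the $p$-torsion of $K$, which is
trivial. The cokernel is $K\otimes\Z/p^\infty$, which is trivial by Lemma
\ref{Quotient}. Thus $K$ is uniquely $p$-divisible. If $g^p\in K$, write
$g^p=k^p$ with $k\in K$. Then $(gk^{-1})^p=1$, so $g=k$. Hence $G/K$ has no
element of order $p$, and the inductive hypothesis applies to it.
\end{proof}

\begin{Thm}\label{Sigma}
If $G$ is nilpotent, then $\sigma(G)=\bigcup_n\sigma(A_n)$.
\end{Thm}

\begin{proof}
We show that each condition of Definition \ref{Basis} holds for $G$ exactly
when it holds for all $A_n$.

Conditions (1)--(3) pass from the $A_n$ to $G$ by Lemma \ref{Roots}(a).
Conditions (1) and (2) pass from $G$ to its quotient $A_1$, and then to all
$A_n$ by Lemma \ref{Quotient}. Condition (3) passes from $G$ to all $A_n$ by
Lemma \ref{Roots}(b), since $A_1\otimes\Z/p^\infty=0$ when $G$ is
$p$-divisible.

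We claim that (4) holds for a nilpotent group $N$ if and only if
$\Ab(N)\otimes\Z/p^\infty=0$. The epimorphism $\Ab(N)\to\Ab(F(N))$ has
torsion kernel, so it becomes an isomorphism after tensoring with the
divisible group $\Z/p^\infty$. We may thus assume $N=F(N)$. Then ``only if''
is clear, and ``if'' follows from parts (b) and (a) of Lemma \ref{Roots}.
By the claim, (4) holds for $G$ exactly when $A_1\otimes\Z/p^\infty=0$, and
for all $A_n$ exactly when $A_n\otimes\Z/p^\infty=0$ for all $n$. These
conditions are equivalent by Lemma \ref{Quotient}.
\end{proof}

\section{Bockstein spaces}

\begin{Def}[{\cite[Definition 4.1]{CDMV2}}]\label{Space}
A {\it Bockstein space} is a metrizable space $X$ such that every Abelian
group $A$ satisfies $\dim_A X=\sup\{\dim_H X\mid H\in\sigma(A)\}$.
\end{Def}

\begin{Thm}[{\cite[Theorem 4.7]{CDMV2}}]\label{Main}
For a Bockstein space $X$ and a nilpotent group $G$, one has $\dim_G X\le 1$
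if and only if $\dim_H X\le 1$ for every $H\in\sigma(G)$.
\end{Thm}

\begin{proof}
Theorem \ref{Graded}, Definition \ref{Space} and Theorem \ref{Sigma} give,
in this order,
\begin{align*}
\dim_G X\le 1
&\iff \dim_{A_n}X\le 1\ \text{ for all }n\\
&\iff \dim_H X\le 1\ \text{ for all }
      H\in{\textstyle\bigcup_n}\,\sigma(A_n)\\
&\iff \dim_H X\le 1\ \text{ for all }H\in\sigma(G).\qedhere
\end{align*}
\end{proof}

The Bockstein hypothesis entered only in the middle equivalence. As a
by-product, we can remove it from the application given in
\cite[Corollary 4.8]{CDMV2}. This answers Problems 1.1 and 1.2 of
\cite{CDMV1} affirmatively.

\begin{Cor}
Suppose $X$ is metrizable, $L$ is a connected nilpotent CW complex, and
$\dim_{H_n(L)}X\le n$ for every $n\ge 1$. Then $\dim_{\pi_n(L)}X\le n$ for
every $n\ge 1$.
\end{Cor}

\begin{proof}
The conclusion for $n\ge 2$ is part of \cite[Theorem 0.1]{CDMV1}, under the
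same hypotheses. For $n=1$ combine Proposition \ref{Key} with Theorem
\ref{Graded}.
\end{proof}

\end{document}
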